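# The Sample Complexity of Estimating Entropy and Directed Information of Hidden Markov Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hidden Markov process with $S$ states has about $S^2$ parameters. We show that, over a fixed alphabet, its information rates can be estimated to any fixed accuracy from polynomially fewer than $S^2$ observations. Suppose that $n=S^{2-\eta}$ symbols are observed, where $0<\eta<1$ and $S\to\infty$. The minimax absolute error for the entropy rate of a mixing process on an alphabet $\mathcal A$ converges to $\frac\eta2\log|\mathcal A|$. The minimax redundancy per symbol and the minimax prediction risk both converge to $\eta\log|\mathcal A|$. For the directed information rate from $\mathbf X$ to $\mathbf Y$, the minimax error is asymptotically $\frac\eta2\log(|\mathcal X||\mathcal Y|^2)+O(\eta^2)$. None of the observed processes is assumed to be Markov. The upper bounds are attained by code-length estimators built on a new universal probability assignment. They rest on a sparsification theorem: a model described by about $S^{2-\eta}$ transitions encodes any $S$-state process at a rate within a factor $1/(1-\eta)$ of its entropy rate.

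## I. Introduction

Directed information, due to Marko [1] and Massey [2], measures the flow of information from one process to another. It characterizes the feedback capacity of many channels with memory [3], [4], and it is used to quantify causal influence in time series; see [5] for a recent survey. Hidden Markov processes are a basic model in both uses. The input and output of a finite-state channel driven by a finite-state feedback encoder form such a process, and so do any two components of a larger Markov system.

Jiao, Permuter, Zhao, Kim, and Weissman [6] showed that universal probability assignments yield consistent estimators of the directed information rate for all stationary ergodic finite-alphabet pairs. They obtained errors of order $n^{-1/2}$, up to logarithms, when both the pair and the output process are Markov. Kontoyiannis and Skoularidou [7] derived limit laws for the plug-in estimator in that setting. Schamberg and Coleman [8] pointed out that the output is typically only hidden Markov, and Santana and Ferreira [9] proved concentration bounds for chains with unbounded memory. These works do not determine how much data a source of a given size requires.

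That question is well understood when the state is observed. For fixed accuracy, the entropy of an i.i.d. source on $S$ symbols requires order $S/\log S$ samples [10]–[12]. Han, Jiao, Lee, Weissman, Wu, and Yu [13] showed that the entropy rate of a reversible chain requires order $S^2/\log S$ samples, over a wide range of relaxation times.

Less is known when the state is hidden and the alphabet is fixed. Sharan, Kakade, Liang, and Valiant [14] showed that a window of length $O((\log S)/\epsilon)$ suffices for prediction with error $\epsilon$, which leads to a sample size $S^{O(1/\epsilon)}$. Han, Jiang, and Wu [15] bounded the prediction risk by order $(S^2/n)\log(n/S^2)$ once $n$ exceeds a multiple of $S^2$. They also gave a matching lower bound when $n$ is a large power of $S$. To our knowledge, it was not known whether a small fixed error can be reached with polynomially fewer than $S^2$ samples.

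We show that it can, and that the exponent varies continuously with the accuracy. Estimating the entropy rate within $\epsilon$ takes
$$
S^{\,2-2\epsilon/\log|\mathcal A|+o(1)}
$$
samples. Universal compression and prediction obey the same law with $2\epsilon$ replaced by $\epsilon$. For directed information the exponent is $2-2\epsilon/\log(|\mathcal X||\mathcal Y|^2)+O(\epsilon^2)$. The estimator that attains it is the first estimator of [6], with a new probability assignment and a constant shift. Compression is therefore an optimal route to estimation in this regime, exactly for entropy and to first order for directed information.

The reason for the saving is simple. Replace each row of the transition matrix by a random list of $S^{1-\eta}$ successors. The list imitates a transition unless the observations reveal more than $(1-\eta)\log S$ bits about it. When they do, we can afford to spend $\log S$ bits naming the next state.

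The first half of this argument is a sequential form of soft covering [16], [17]. The resulting multiplicative guarantee is analogous to that of Batu, Dasgupta, Kumar, and Rubinfeld [18] for i.i.d. sources. Our lower bounds use moment matching as in [12], [19], and simulate a chain from samples of its rows as in [13]. For directed information, an additional construction hides two incompatible structures behind one apparent law.

Section II gives the definitions. Section III constructs the estimators, Section IV states their guarantees and the matching lower bounds, and Section V lists what remains open. The proofs are in the Appendices.

## II. Preliminaries

Logarithms are base 2. All alphabets are fixed and finite, with at least two letters. We write $u$ for a uniform pmf and $C$ for constants that depend only on the alphabets. Throughout, $S\ge4$ and
$$
\delta_S=\frac{\log\log S}{\log S},\qquad a=\log|\mathcal X|,\qquad b=\log|\mathcal Y|,\qquad c=a+2b .
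$$

### A. Directed Information

Let $Z_t=(X_t,Y_t)$. Any pmf $Q$ of $Z^n$ is the product of its two causal factors,
$$
Q(y^n\|x^n)=\prod_{t}Q(y_t|x^t,y^{t-1}),\qquad Q(x^n\|y^{n-1})=\prod_tQ(x_t|x^{t-1},y^{t-1}).
$$
The corresponding entropies are $H(Y^n\|X^n)$ and $H(X^n\|Y^{n-1})$. For a stationary pair, these entropies divided by $n$ decrease to rates $\bar H(\mathbf Y\|\mathbf X)$ and $\bar H(\mathbf X\|\mathbf Y^-)$, whose sum is the entropy rate $\bar H(\mathbf Z)$. The directed information rate is
$$
\bar I=\bar H(\mathbf Y)-\bar H(\mathbf Y\|\mathbf X)=\bar H(\mathbf Y)+\bar H(\mathbf X\|\mathbf Y^-)-\bar H(\mathbf Z).\tag{1}
$$

### B. Hidden Markov Processes

Let $\mathscr H_S$ be the class of processes $Z_t=\phi(W_t)\in\mathcal A$, where $\mathbf W$ is a stationary Markov chain on at most $S$ states. Random emissions can be absorbed into the state at the cost of a factor $|\mathcal A|$ in $S$, which does not affect our results. For pairs we take $\mathcal A=\mathcal X\times\mathcal Y$.

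Write $\bar H=\bar H(\mathbf Z)$. The Markov property gives $H(Z^k|W_1)=H(Z_2^k|W_1,Z_{-\infty}^1)$. Hence
$$
H(Z^k|W_1)\le k\bar H,\qquad k\bar H\le H(Z^k)\le k\bar H+\log S.\tag{2}
$$

Let $T$ be the transition matrix of $\mathbf W$ and $\pi$ its stationary law. The mixing time $\tau$ is the least $t$ with $\max_w\|T^t(w,\cdot)-\pi\|_{\rm TV}\le1/4$. It satisfies [20, Ch. 4]
$$
\max_w\|T^t(w,\cdot)-\pi\|_{\rm TV}\le2^{-\lfloor t/\tau\rfloor}.\tag{3}
$$
Let $\mathscr M_S\subset\mathscr H_S$ be the subclass with $\tau\le\sqrt S$.

### C. Minimax Risks

The estimation risks are
$$
\mathsf R_H(S,n)=\inf_{\hat H}\sup_{\mathscr M_S}\mathbb E|\hat H(Z^n)-\bar H|,\qquad
\mathsf R_I(S,n)=\inf_{\hat I}\sup_{\mathscr M_S}\mathbb E|\hat I(Z^n)-\bar I|.
$$
The redundancy per symbol and the prediction risk are
$$
\mathsf{Red}(S,n)=\inf_Q\sup_{\mathscr H_S}\frac1nD(P_{Z^n}\|Q),\qquad
\mathsf{Pred}(S,n)=\inf_Q\sup_{\mathscr H_S}\mathbb E\,D\big(P(\cdot|Z^n)\,\|\,Q(\cdot|Z^n)\big).
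$$
The last two involve no mixing assumption.

## III. The Estimators

### A. Sparse Models

Fix integers $k\ge2$ and $d\ge1$. A *sparse model* consists of a labeling of $\{1,\dots,S\}$ by letters of $\mathcal A$ and, for each time $t<k$ and each state $w$, a list of $d$ states.

The model starts in a uniformly random state. At time $t$ it moves from $w$ to a uniformly chosen entry of the list with probability $1-1/k$. With probability $1/k$ it moves to a uniformly chosen state instead. Its labels have a pmf $q$ on $\mathcal A^k$. There are at most $|\mathcal A|^SS^{kSd}$ sparse models. We set
$$
R=\frac{d}{2k^3\log^2(kS)}.\tag{4}
$$

### B. A Universal Probability Assignment

Given $n\ge S$, define $\eta\in[0,1]$ by $\min\{n,S^2\}=S^{2-\eta}$, and take
$$
k=\lceil\log^2S\rceil,\qquad d=\Big\lfloor\frac{S^{1-\eta}}{k\log^2S}\Big\rfloor.\tag{5}
$$
For a pmf $q$ on $\mathcal A^k$, let $q^\otimes$ be the following pmf on $\mathcal A^n$. The $\lfloor n/k\rfloor$ complete blocks are independent with law $(q+u)/2$, and the remaining symbols are independent and uniform. Define
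$$
Q=\tfrac12u+\tfrac12\big(\text{the average of }q^\otimes\text{ over all sparse models}\big).\tag{6}
$$
If $R\le e$, take $Q=u$ instead.

### C. Estimators from Code Lengths

Let $Q$ be the assignment (6) for $\mathbf Z$, and let $Q_Y$ be the assignment (6) for the alphabet $\mathcal Y$. The normalized code lengths are
$$
L_Z=-\tfrac1n\log Q(Z^n),\qquad L_{Y\|X}=-\tfrac1n\log Q(Y^n\|X^n),\qquad L_Y=-\tfrac1n\log Q_Y(Y^n).
$$
We also put $L_{X\|Y}=L_Z-L_{Y\|X}$. Our estimators are
$$
\hat H=\Big(1-\frac\eta2\Big)L_Z,\qquad \hat I=L_Y-L_{Y\|X}+\frac{\eta a}2.\tag{7}
$$
The difference $L_Y-L_{Y\|X}$ has the form of the estimator $\hat I_1$ in [6].

## IV. Performance Guarantees

The first result is structural. It holds for every alphabet and needs no mixing.

**Theorem 1 (Sparsification).** *Let $k\ge2$ and $d\ge1$ be such that $e<R\le kS$, and put*
$$
\gamma=\frac{\log(kS/e)}{\log(R/e)}.
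$$
*For every process in $\mathscr H_S$ there is a sparse model $q$ with*
$$
\mathbb E\log\frac1{q(Z^k)}\le\gamma k\bar H+\log S+4 .
$$

The proof is in Appendix B-A. With the choice (5) and fixed $\eta<1$, the factor $\gamma$ tends to $1/(1-\eta)$. This leads to the following finite-sample bounds, proved in Appendix B-B.

**Theorem 2.** *Let $n\ge S$, with $\eta$ as in Section III-B. Every process in $\mathscr H_S$ satisfies*
$$
\mathbb EL_Z-\bar H\le\eta\log|\mathcal A|+C\delta_S.\tag{8}
$$
*Every process in $\mathscr M_S$ satisfies*
$$
\mathbb E|\hat H-\bar H|\le\frac\eta2\log|\mathcal A|+C\delta_S,\qquad
\mathbb E|\hat I-\bar I|\le\frac{\eta c}2+C\delta_S.\tag{9}
$$

In the next two theorems, $\eta\in(0,1)$ is fixed, $S\to\infty$, and $n=S^{2-\eta+o(1)}$.

**Theorem 3 (Entropy, compression, and prediction).**
$$
\lim\mathsf R_H(S,n)=\frac\eta2\log|\mathcal A|,\qquad
\lim\mathsf{Red}(S,n)=\lim\mathsf{Pred}(S,n)=\eta\log|\mathcal A|.
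$$

**Theorem 4 (Directed information).** *We have $\limsup\mathsf R_I(S,n)\le\eta c/2$. If $\eta\le a/(2a+b)$, then also*
$$
\liminf\mathsf R_I(S,n)\ge\frac{\eta c}{2}\cdot\frac1{1+\eta(c-1)}.
$$

The proofs are in Appendices B-C and B-D. The estimation risks are nonincreasing in $n$, so the theorems can be inverted.

**Corollary 1.** *Let $N_H(S,\epsilon)$ and $N_I(S,\epsilon)$ be the least sample sizes at which $\mathsf R_H$ and $\mathsf R_I$, respectively, are at most $\epsilon$. For $0<\epsilon<\frac12\log|\mathcal A|$,*
$$
N_H(S,\epsilon)=S^{\,2-2\epsilon/\log|\mathcal A|+o(1)}.
$$
*For all sufficiently small $\epsilon>0$,*
$$
S^{\,2-\frac{2\epsilon}{c-2\epsilon(c-1)}-o(1)}\le N_I(S,\epsilon)\le S^{\,2-\frac{2\epsilon}c+o(1)}.
$$

For example, estimating the entropy rate of a binary process within $0.1$ bit takes $S^{1.8+o(1)}$ samples.

*Remark 1.* The constant $c=(a+b)+b$ reflects two different errors. Hidden structure involving both processes can make the true causal influence exceed the apparent one by about $\eta(a+b)$. Hidden structure in $\mathbf Y$ alone can make it fall short by about $\eta b$. Theorem 4 shows that both can be concealed behind the same data.

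*Remark 2.* Estimation needs some mixing assumption, because a chain with two nearly closed classes may never show one of them. The particular bound $\sqrt S$ is not important: the processes used in our lower bounds have mixing time $S^{o(1)}$.

## V. Concluding Remarks

We have found the sample-complexity exponent of entropy estimation, compression, and prediction for hidden Markov processes over a fixed alphabet. For directed information we have found it to first order in the accuracy. The two bounds in Theorem 4 differ at order $\eta^2$, and the exact curve remains open.

The results concern sample size only. The mixture (6) has exponentially many terms, and the hardness results in [14] suggest that efficient algorithms need many more samples.

## Appendix A: Some Key Lemmas

We state three lemmas here and prove them in Appendix C. For random variables $A$ and $B$, write $A\preceq B$ if $\mathbb E(A-B)_+\le C\delta_S$.

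The first lemma says that no code length falls appreciably below the corresponding rate.

**Lemma 1.** *Let $\mathbf Z\in\mathscr M_S$, $n\ge S$, and $k=\lceil\log^2S\rceil$.*

1. *For any pmf $q$ on $\mathcal A^k$, the normalized code length of $q^\otimes$ has standard deviation at most $CS^{-1/4}$. For pairs, the same holds for each causal factor of $q^\otimes$.*
2. *For any positive pmf $Q$ on $\mathcal A^n$, we have $\bar H\preceq L_Z$. For pairs, we also have $\bar H(\mathbf Y\|\mathbf X)\preceq L_{Y\|X}$ and $\bar H(\mathbf X\|\mathbf Y^-)\preceq L_{X\|Y}$.*

A *layered chain* is a Markov sequence $B_1,\dots,B_r$ on a set of size $D$, with $B_1$ uniform and with transition matrices $K_1,\dots,K_{r-1}$.

**Lemma 2.** *Fix $0<\eta<1$ and $0<\zeta<\min\{\eta/4,1-\eta\}$. Let*
$$
n=S^{2-\eta+o(1)},\qquad D=S^{1-\zeta+o(1)},\qquad h=S^{\eta-4\zeta},
$$
*and let $r$ be bounded. Let $\mathcal E$ be a family of $S^{O(1)}$ subsets of the state set, each with at least $S^{\eta-2\zeta}$ elements. For large $S$ there are two priors on layered chains, called* flat *and* sparse, *with the following properties.*

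1. *Under the flat prior, every entry of every $K_j$ is at least $(1-o(1))/D$.*
2. *Under the sparse prior, every row has at most $2D/h$ nonzero entries and gives mass $(1+o(1))|E|/D$ to every $E\in\mathcal E$.*
3. *The two mixture laws of $n+1$ independent paths are at total variation distance $o(1)$.*

*The $o(1)$ terms are uniform over the supports of the priors.*

The last lemma turns a law on finite *frames* into a mixing hidden Markov process.

**Lemma 3.** *Fix $\zeta>0$ and let $m=\Theta(\log S)$. Let $\mu$ be a pmf on $\mathcal A^m$ that is the output law of a time-inhomogeneous Markov chain with $S^{1-\zeta+o(1)}$ states. For large $S$ there is a process $P_\mu\in\mathscr M_S$ with the following properties.*

1. *Its entropy rate is $H(\mu)/m+o(1)$. For pairs, the same relation holds for $\bar H(\mathbf Y)$ and $\bar H(\mathbf Y\|\mathbf X)$, and hence for $\bar I$.*
2. *For every $n$, a sample $Z^n$ from $P_\mu$ can be generated from $n$ independent samples of $\mu$ by a randomized map that does not depend on $\mu$.*

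## Appendix B: Proofs of the Theorems

### A. Proof of Theorem 1

Use the true labeling $\phi$. Draw all list entries independently, those for state $w$ from $T(w,\cdot)$. If the chain has fewer than $S$ states, give the unused states arbitrary labels and lists. Let $\hat T_t(w,\cdot)$ be the empirical distribution of the list for $(t,w)$. Then $\mathbb E\hat T_t=T$, and the model has transition matrices
$$
\tilde T_t=(1-1/k)\,\hat T_t+\frac1{kS}.
$$
We bound the mean of $\log(1/q(z))$ over the lists, for a fixed word $z=z^k$ with $P(z)>0$.

*1) The posterior chain.* Let $\beta_t(w)=P(Z_t^k=z_t^k\mid W_t=w)$. When $\beta_t(w)>0$, put
$$
\rho_t(w,w')=\frac{\beta_{t+1}(w')}{\beta_t(w)},\qquad \mu_t(w,w')=T(w,w')\rho_t(w,w').
$$
Given $Z^k=z$, the hidden path is Markov with initial law $\mu_0(w)=\pi(w)\beta_1(w)/P(z)$ and transition matrices $\mu_t$. Define
$$
\nu_t(w,w')=\begin{cases}\hat T_t(w,w')\,\rho_t(w,w')&\text{if }\rho_t(w,w')\le R,\\ \mu_t(w,w')&\text{otherwise},\end{cases}
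$$
and
$$
\Lambda(w^k)=\mu_0(w_1)\prod_{t<k}\nu_t(w_t,w_{t+1}).
$$
The random measure $\Lambda$ is supported on paths with labels $z$. The matrices $\nu_t$ are independent with means $\mu_t$, so the mean of $\Lambda$ is exactly the posterior law of the path.

*2) Comparison with the model.* Give a step the cost $\kappa_t=\log\rho_t$ if $\rho_t\le R$, and $\kappa_t=\log(kS)$ otherwise. In the first case $\tilde T_t\ge(1-1/k)\nu_t/\rho_t$. In the second case $\tilde T_t\ge1/(kS)\ge\nu_t/(kS)$.

Since $(1-1/k)^{k-1}\ge1/4$, the model gives every path in the support of $\Lambda$ probability at least $\Lambda(w^k)2^{-\kappa(w^k)}$, where
$$
\kappa(w^k)=\log S+2+\sum_{t<k}\kappa_t(w_t,w_{t+1}).
$$
This cost does not depend on the lists. Let $|\Lambda|$ be the total mass of $\Lambda$. Jensen's inequality gives
$$
|\Lambda|\log\frac1{q(z)}\le\sum_{w^k}\Lambda(w^k)\kappa(w^k)-|\Lambda|\log|\Lambda|\le\sum_{w^k}\Lambda(w^k)\kappa(w^k)+1.\tag{10}
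$$

*3) The total mass is close to one.* Put $V_k=1$ and $V_t(w)=\sum_{w'}\nu_t(w,w')V_{t+1}(w')$, so that $|\Lambda|=\sum_w\mu_0(w)V_1(w)$.

Condition on the lists at times after $t$. Then $V_t(w)$ has mean $\sum_{w'}\mu_t(w,w')V_{t+1}(w')$. Its random part is an average of $d$ independent terms, so its variance is at most
$$
\frac1d\sum_{w':\,\rho_t\le R}T(w,w')\rho_t(w,w')^2V_{t+1}(w')^2\le\frac Rd\sum_{w'}\mu_t(w,w')V_{t+1}(w')^2 .
$$
It follows that $\max_w\mathbb EV_t(w)^2\le(1+R/d)\max_w\mathbb EV_{t+1}(w)^2$. Hence $\mathbb E|\Lambda|^2\le(1+R/d)^k$, while $\mathbb E|\Lambda|=1$. By (4),
$$
\mathbb E\big||\Lambda|-1\big|\le\sqrt{2kR/d}=\frac1{k\log(kS)}.
$$
At least one path has labels $z$, so $0\le\log(1/q(z))\le k\log(kS)$. Taking expectations over the lists in (10) now yields
$$
\mathbb E_{\rm lists}\log\frac1{q(z)}\le\mathbb E\big[\kappa(W^k)\mid Z^k=z\big]+2.\tag{11}
$$

*4) The mean cost of a step.* Fix $t$ and $w$, and let $p$ be the $\mu_t(w,\cdot)$-probability that $\rho_t>R$. By the log-sum inequality,
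$$
\sum_{w':\,\rho_t\le R}\mu_t\log\rho_t\ge(1-p)\log(1-p)\ge-p\log e .
$$
So $v=\sum_{w':\,\rho_t\le R}\mu_t\log\rho_t+p\log e$ is nonnegative. In terms of $v$,
$$
\sum_{w'}\mu_t\kappa_t=v+p\log(kS/e),\qquad \sum_{w'}\mu_t\log\rho_t\ge v+p\log(R/e).
$$
Since $\gamma\ge1$, the first sum is at most $\gamma$ times the second.

Along a posterior path, the product of the $\rho_t$ telescopes to $1/\beta_1(W_1)$. Summing over $t$ and averaging (11) over $z$ therefore gives
$$
\mathbb E_{\rm lists}\,\mathbb E\log\frac1{q(Z^k)}\le\gamma H(Z^k|W_1)+\log S+4 .
$$
Apply (2), and choose lists that do at least as well as the average. ∎

### B. Proof of Theorem 2

The uniform component in (6) gives
$$
L_Z\le\log|\mathcal A|+1/n.\tag{12}
$$
We first prove that
$$
(1-\eta)\,\mathbb EL_Z\le\bar H+C\delta_S\ \text{ on }\mathscr H_S,\qquad (1-\eta)L_Z\preceq\bar H\ \text{ on }\mathscr M_S.\tag{13}
$$
If $R\le e$, then (4) and (5) give $1-\eta\le C\delta_S$, and (13) follows from (12).

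Suppose that $R>e$. Then (4) and (5) give $1/\gamma\ge1-\eta-C\delta_S$. The logarithm of the number of models is at most $S\log|\mathcal A|+kSd\log S\le Cn/\log S$. Let $q$ be the model from Theorem 1 and put $L_q=-\frac1n\log q^\otimes(Z^n)$. Then
$$
L_Z\le L_q+\frac C{\log S},\qquad \mathbb EL_q\le\gamma\bar H+\frac C{\log S}.
$$
Divide by $\gamma\ge1$, and use (12) to replace $L_Z/\gamma$ by $(1-\eta)L_Z$ at a cost of $C\delta_S$. This proves the first part of (13). The second part follows in the same way, because $L_q$ concentrates by Lemma 1(1).

Inequality (8) follows from (12) and (13). On $\mathscr M_S$, Lemma 1(2) and (13) give
$$
(1-\eta)L_Z\preceq\bar H\preceq L_Z .
$$
The estimator $\hat H$ is the midpoint of these bounds, and (12) gives the first part of (9).

For pairs, $\mathbf Y$ is a function of the same hidden chain, so $(1-\eta)L_Y\preceq\bar H(\mathbf Y)\preceq L_Y$. Write $\Delta=L_Y-L_{Y\|X}$. The two expressions in (1), together with Lemma 1(2), give
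$$
\Delta-\eta b\ \preceq\ (1-\eta)L_Y-L_{Y\|X}\ \preceq\ \bar I
$$
and
$$
\bar I\ \preceq\ L_Y+L_{X\|Y}-(1-\eta)L_Z=\Delta+\eta L_Z\ \preceq\ \Delta+\eta(a+b).
$$
The interval $[\Delta-\eta b,\ \Delta+\eta(a+b)]$ has midpoint $\hat I$ and length $\eta c$. ∎

### C. Proof of Theorem 3

*1) Upper bounds.* Theorem 2 and (2) bound $\mathsf R_H$ and $\mathsf{Red}$. For prediction we use the standard averaging device, as in [15]. For $t=1,\dots,n$, apply the $t$th conditional pmf of $Q$ to the last $t-1$ observations, and average these $n$ predictors. By convexity and stationarity, the expected logarithmic loss is at most $\mathbb EL_Z$. The true predictor has expected loss at least $\bar H$, so (8) applies.

*2) Two indistinguishable priors.* Fix a small $\zeta$ and a large $r$. Let $k_0=\lfloor(1-\zeta)\log S/\log|\mathcal A|\rfloor$. Apply Lemma 2 with state set $\mathcal A^{k_0}$ and $\mathcal E$ empty. Let $\mu$ be the law of the concatenated word $B_1\cdots B_r$, and form $P_\mu$ by Lemma 3.

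Under the flat prior, $\bar H=\log|\mathcal A|-o(1)$. Under the sparse prior, every word after the first has conditional entropy at most $\log D-\log(h/2)$. Hence
$$
\bar H\le\log|\mathcal A|-\Gamma+o(1),\qquad \Gamma=\Big(1-\frac1r\Big)\frac{\eta-4\zeta}{1-\zeta}\log|\mathcal A|.
$$
The two mixture laws of $Z^{n+1}$ are at total variation distance $o(1)$. Also, $\Gamma\to\eta\log|\mathcal A|$ as $r\to\infty$ and $\zeta\to0$.

*3) Estimation.* Suppose that a functional is at least $f_0$ under one prior and at most $f_1<f_0$ under another, and that the mixture laws are at distance $\varepsilon$. For any estimator $\hat f$, integrate the inequality $(f_0-\hat f)_++(\hat f-f_1)_+\ge f_0-f_1$ against the minimum of the two laws. This gives
$$
\text{minimax absolute error}\ \ge\ \tfrac12(1-\varepsilon)(f_0-f_1).\tag{14}
$$
Thus $\liminf\mathsf R_H\ge\Gamma/2$.

*4) Compression and prediction.* Mix any code or predictor with the uniform pmf, using a fixed weight $\theta>0$. Its loss per symbol increases by at most $\log\frac1{1-\theta}$ and becomes bounded.

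The expected loss is always at least $\bar H$, so under the flat prior it is at least $\log|\mathcal A|-o(1)$. Since the loss is bounded, the same is true on average under the sparse prior. But there the true law has expected loss at most $\bar H+(\log S)/n$, by (2). Letting $\theta\to0$ shows that $\liminf\mathsf{Red}\ge\Gamma$ and $\liminf\mathsf{Pred}\ge\Gamma$. ∎

### D. Proof of Theorem 4

The upper bound is part of Theorem 2. For the lower bound, assume that both alphabets contain $0$ and $1$. Fix small $\zeta,\theta>0$ and a large $r$, and put
$$
\ell=\lceil\eta\log S\rceil,\qquad k_+=\Big\lfloor\frac{(1-\eta-\zeta)\log S}{a+b}\Big\rfloor,\qquad k_-=\Big\lfloor\frac{(1-\eta-\zeta)\log S}{b}\Big\rfloor .
$$

*1) The frame.* Start with $f=\lceil r\log S\rceil$ *free* slots. After every $k_+$th free slot, insert $\ell$ *check* slots. After every $k_-$th free slot, insert $\ell$ *copy* slots. When both are due, put the check slots first. With $r_\pm=\lfloor f/k_\pm\rfloor$, which are bounded in $S$, the frame has length
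$$
m=f+(r_++r_-)\ell .
$$
Define a reference law $U$ under which the slots are independent, as follows.

- In a free slot, $(X,Y)$ is uniform on $\mathcal X\times\mathcal Y$.
- In a check slot, $X=0$ and $Y$ is a uniform bit.
- In a copy slot, $X=Y$ is a uniform bit.

The $j$th *plus word* consists of the pairs $(X,Y)$ in the $j$th run of $k_+$ free slots, together with the check bits that follow this run. The $j$th *minus word* consists of the $Y$ symbols in the $j$th run of $k_-$ free slots, together with the copy bits that follow this run. Under $U$, the words of either kind are independent and uniform on a set of size $S^{1-\zeta+o(1)}$.

Obtain $\mu_+^0$ and $\mu_+^1$ from $U$ by replacing the law of the plus words with a flat and a sparse layered chain, respectively. All other symbols remain independent, as under $U$. Define $\mu_-^0$ and $\mu_-^1$ in the same way from the minus words. The four chains are drawn independently. Each word ends before the next word of its kind begins. So each of these laws can be generated by a chain that remembers only the current word and the current output.

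In both applications of Lemma 2, let $\mathcal E$ contain the sets of words with a prescribed free part. These have $2^\ell$ elements. For plus words, also include the sets of words with prescribed $Y$ symbols. These have $|\mathcal X|^{k_+}$ elements. The hypothesis on $\eta$ says that $(1-\eta)a/(a+b)\ge\eta$, so $|\mathcal X|^{k_+}\ge S^{\eta-2\zeta}$ for large $S$, as required.

*2) Directed information of the sparse laws.* Write $I(\mu)$ for the directed information from $X^m$ to $Y^m$ under $\mu$. By Lemma 2(2), under both $\mu_+^1$ and $\mu_-^1$, the law of a free slot given the past is within a factor $1+o(1)$ of uniform.

Consider $\mu_+^1$. The preceding observation shows that $H(X^m\|Y^{m-1})$ is within $o(m)$ of its value under $U$, because $X$ is constant in check slots. Given the previous plus word, the $Y$ symbols of the next one are uniform up to a factor $1+o(1)$. So $H(Y^m)$ is also within $o(m)$ of its value under $U$. On the other hand, the support bound in Lemma 2(2) lowers $H(Z^m)$ by at least $(r_+-1)\log(h/2)$. The finite-length form of (1) gives
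$$
I(\mu_+^1)\ge I(U)+(r_+-1)\log(h/2)-o(m).\tag{15}
$$

Now consider $\mu_-^1$. Here $H(Y^m\|X^m)$ is within $o(m)$ of its value under $U$, because $X$ determines $Y$ in copy slots. The support bound lowers $H(Y^m)$ by at least $(r_--1)\log(h/2)$. Hence
$$
I(\mu_-^1)\le I(U)-(r_--1)\log(h/2)+o(m).\tag{16}
$$

*3) A common apparent law.* The laws $\mu_+^0$ and $\mu_-^0$ may be distinguishable from each other. We repair this by adding to each side a small part of the other. Put
$$
G_\pm=(1-\theta)\mu_\pm^0-(1-2\theta)U .
$$
By Lemma 2(1), for large $S$ every flat matrix is a mixture of the uniform matrix, with weight $1-\theta/r_\pm$, and another stochastic matrix. Expanding the product writes $\mu_\pm^0$ as a mixture of boundedly many layered-chain laws, in which $U$ has weight at least $1-\theta$. Since $(1-\theta)^2\ge1-2\theta$, the measure $G_\pm$ is nonnegative. It has mass $\theta$ and is a nonnegative combination of boundedly many such laws.

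Therefore
$$
\lambda_+=(1-\theta)\mu_+^1+G_-,\qquad \lambda_-=(1-\theta)\mu_-^1+G_+
$$
are pmfs to which Lemma 3 applies.

Consider the mixture law of $n$ independent frames from $\lambda_+$. By Lemma 2(3), it changes by $o(1)$ in total variation when $\mu_+^1$ is replaced with $\mu_+^0$. This is because $G_-$ is drawn independently and can be simulated. The same holds for $\lambda_-$. The two replacements lead to the same law, since
$$
(1-\theta)\mu_+^0+G_-=(1-\theta)\mu_-^0+G_+ .
$$
By Lemma 3(2), the mixture laws of $Z^n$ under $P_{\lambda_+}$ and $P_{\lambda_-}$ are at distance $o(1)$.

*4) The gap.* Revealing which of the two components generated a frame changes $H(Y^m)$ and $H(Y^m\|X^m)$ by at most one bit each; see (18) below. Thus
$$
|I(\lambda_\pm)-I(\mu_\pm^1)|\le C(\theta m+1).
$$
By (15), (16), and Lemma 3(1), the directed information rates under the two priors are separated by at least
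$$
\frac{(r_++r_--2)\log(h/2)}{f+(r_++r_-)\ell}-C\theta-o(1).
$$
Let $S\to\infty$, and then let $r\to\infty$ and $\zeta,\theta\to0$. The ratio $(r_++r_-)\ell/f$ tends to $x=\eta c/(1-\eta)$. So the separation tends to
$$
\frac x{1+x}=\frac{\eta c}{1+\eta(c-1)}.
$$
Inequality (14) completes the proof. ∎

## Appendix C: Proofs of the Lemmas

### A. Proof of Lemma 1

Each unnormalized code length in part 1 is a constant plus a sum of $\lfloor n/k\rfloor$ block functions with values in $[0,Ck]$. This includes the causal factors, since each factor is at least the joint probability of the block. By (3), the variance of the sum is at most $Cn(k+\tau)$. Part 1 follows from $\tau\le\sqrt S$ and $n\ge S$.

For part 2, fix one of the two causal factors. For a pmf $M$ on $\mathcal A^n$, let $\Phi(M)$ be minus the logarithm of that factor of $M$, evaluated at $Z^n$. The product of this factor of $M$ with the other factor of the true law $P$ is a pmf. Hence $\mathbb E\,2^{\Phi(P)-\Phi(M)}\le1$. Jensen's and Markov's inequalities give
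$$
\mathbb E\Phi(M)\ge\mathbb E\Phi(P),\qquad \mathbb E\big(\Phi(P)-\Phi(M)\big)_+\le2.\tag{17}
$$
This is Barron's argument [21], in the causal form used in [6].

Let $M=q^\otimes$, where $q$ is the true law of $Z^k$. By (2), $D(P_{Z^n}\|M)\le Cn/\log S$. This divergence is the sum of $\mathbb E[\Phi(M)-\Phi(P)]$ over the two factors, and both terms are nonnegative. So each term is at most $Cn/\log S$.

By (17), $\mathbb E(\Phi(M)-\Phi(P))_+\le Cn/\log S$. Applying (17) to $Q$ then gives
$$
\Phi(M)/n\preceq\Phi(Q)/n .
$$
Finally, $\Phi(M)/n$ concentrates by part 1, and its mean is at least $\mathbb E\Phi(P)/n$, which is at least the corresponding rate. This proves the two causal statements. The same argument applied to the whole pmf gives $\bar H\preceq L_Z$. ∎

### B. Proof of Lemma 2

*1) Matching moments.* Let $g=hS^\zeta$ and $J=\lceil3/\zeta\rceil$. Lagrange interpolation at the points $g,2g,\dots,Jg$ gives coefficients $\alpha_j$ such that
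$$
F(h)-F(1)=\sum_{j=1}^J\alpha_jF(jg)
$$
for all polynomials $F$ of degree less than $J$. Each $\alpha_j$ is the difference between the values of a fixed polynomial at $h/g$ and at $1/g$. Hence $\alpha_j=O(S^{-\zeta})$.

Let $\alpha_j^\pm$ be the positive and negative parts of $\alpha_j$, and put $A=1+\sum_j\alpha_j^+/(jg)$. Define two laws for a random weight $\xi$.

- The flat law has mass $1/A$ at $1$ and mass $\alpha_j^+/(Ajg)$ at $jg$.
- The sparse law has mass $1/(Ah)$ at $h$, mass $\alpha_j^-/(Ajg)$ at $jg$, and its remaining mass at $0$.

Both are probability laws for large $S$. Taking $F(x)=x^{i-1}$ shows that their moments of orders $i=1,\dots,J$ agree. Their common mean is $1+o(1)$, and both are supported in $[0,Jg]$.

*2) The priors.* Fill each of the $r-1$ matrices with independent weights from one of these laws, and normalize the rows. Call the weights *regular* if every row sum, every column sum, and every sum over a set $E\in\mathcal E$ within a row is within a factor $1\pm S^{-\zeta/4}$ of its mean.

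Each of these sums has at least $S^\zeta g$ terms, all in $[0,Jg]$. The Chernoff bound and a union bound show that regularity has probability $1-o(1)$. Define the two priors by conditioning on it.

Flat weights are at least $1$, and nonzero sparse weights are at least $h$. This gives properties 1 and 2. By induction on $j$, regularity also implies that each $B_j$ is uniform up to a factor $1+o(1)$.

*3) Indistinguishability.* The conditioning changes each mixture law by $o(1)$, so we may work with independent weights. Put $\lambda=4(n+1)/D^2$. Suppose that, for every matrix entry, we observe an independent Poisson count with mean $\lambda\xi$.

Expanding $e^{-\lambda\xi}$ in the Poisson probabilities and using the matching moments, we see that the two laws of one count are at distance at most
$$
\sum_{i>J}\frac{(2\lambda Jg)^i}{i!}=S^{-\zeta(J+1)+o(1)}.
$$
There are at most $rD^2$ entries, so the two laws of the whole array are at distance $o(1)$.

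Arrange the counts of each row in uniformly random order. Given the weights, this produces a Poisson number of independent samples from the normalized row. Generate $n+1$ paths by starting each one uniformly and using the next unused sample whenever a row is visited.

For regular weights, the Chernoff bound shows that, with probability $1-o(1)$, every row has at least $3(n+1)/D$ samples and is visited at most $2(n+1)/D$ times. Thus a single procedure, which does not depend on the prior, reproduces the paths from the counts with error $o(1)$ in total variation. This proves property 3. ∎

### C. Proof of Lemma 3

Emit independent frames from $\mu$, separated by visits to an idle state that emits a fixed letter. The chain leaves the idle state with probability $p=m^{-1/2}$ at each step. The hidden state records the position in the frame and the state of the generating chain. This takes $1+mS^{1-\zeta+o(1)}\le S$ states. Let $P_\mu$ be the stationary version.

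From any state, the chain is idle after $m$ steps with probability at least $(1-p)^m=S^{-o(1)}$. Coupling two copies at the idle state shows that $\tau=S^{o(1)}$. So $P_\mu\in\mathscr M_S$.

Let $\Theta_t$ be the position in the frame at time $t$, with a special value when the chain is idle. The process $\boldsymbol\Theta$ is independent of the contents of the frames, and its law does not depend on $\mu$. At most $n$ frames meet any $n$ consecutive times. This proves property 2.

For any discrete random variable $V$, the chain rule gives
$$
0\le H(Y^n\|X^n)-\sum_{t\le n}H(Y_t|X^t,Y^{t-1},V)\le I(Z^n;V)\le H(V).\tag{18}
$$
The same bound holds for the effect of conditioning on $H(Y^n)$ and $H(Z^n)$.

Take $V=\Theta^n$. The chain is idle for a fraction at most $m^{-1/2}$ of the time, and $\boldsymbol\Theta$ moves deterministically otherwise. So its entropy rate is at most $m^{-1/2}$. Given $\Theta^n$, each of the three entropies is a sum over independent frames, up to boundary terms of order $m$. Dividing by $n$ and letting $n\to\infty$ proves property 1. ∎
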